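\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CE}{{\mathcal E}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CZ}{{\mathcal Z}}

\title{Isomorphic Powers -- The Case of Countable Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two linear orders, or chains, may have isomorphic squares without being
isomorphic. Sierpi\'nski asked whether the squares can be isomorphic when the
cubes are not, and whether the reverse can happen. For countable chains $X$ and
$Y$ we determine all possibilities for the set of exponents $n$ such that
$X^n\cong Y^n$. There are exactly six: the empty set, the set of even
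exponents, and the sets $\{n:n\geq k\}$ for $k=1,2,3,4$. In particular both of
Sierpi\'nski's phenomena occur among countable chains, whereas two countable
chains with isomorphic $n$-th powers for some $n$ always have isomorphic fourth
powers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{product} $WX$ of two chains is obtained by replacing each point of
$W$ with a copy of $X$. Roots for this product need not be unique: Davis and
Sierpi\'nski \cite{DS} found non-isomorphic countable chains with isomorphic
squares. For instance, if $\eta$ is the type of the rationals, then
$X=\eta\omega$ and $Y=(\eta+1)\omega$ are not isomorphic, although
$X^n\cong Y^n\cong X$ for all $n\geq 2$.

In his 1958 book \cite{S}, Sierpi\'nski asked whether there are order types
with equal squares and different cubes, and whether there are order types with
equal cubes and different squares. These are two of his five questions on
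products. Ervin settled the other three \cite{E1,E2}, and recorded these two as
open in \cite{E1}. Both are instances of the problem of describing the sets
\[ E(X,Y)=\{n\geq 1: X^n\cong Y^n\}. \]

In this paper we solve that problem for countable chains, by showing that
exactly six sets occur. This gives countable examples for both questions. It
also shows that an isomorphism $X^n\cong Y^n$, however large $n$ is, forces
$X^4\cong Y^4$. We deduce that a countable chain with two isomorphic powers
satisfies $X^4\cong X^5$, and that $4$ cannot be lowered in either statement.

The method is related to the work of Laflamme, Pouzet and Woodrow \cite{LPW} on
\emph{siblings}, that is, chains which embed in each other. They regard a chain
as a sum of condensation classes over a dense chain, so that isomorphisms become
isomorphisms of labelled chains. When the dense chain is countable, they pass to
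an interval whose subintervals all carry essentially the same labels. We apply
the first idea to condensations adapted to the factors of a product. The second
has an analogue in our main tool, Lemma \ref{lem:monotone}, where a bound of three on the
number of missing labels takes the place of well quasi ordering. We also use the
description of countable self-similar chains by Ervin and Gu \cite{EG}, and a
cancellation theorem going back to Morel \cite{M}. Both are proved below in the
form we need.

We end this section with terminology. \emph{From now on all chains are
countable}, and they are non-empty except for certain end summands. The product
$WX$ is $W\times X$ ordered lexicographically, and the sets $\{w\}\times X$ are
its \emph{fibres}. This reverses Cantor's convention, which makes no difference
for powers. We write $\omega^*$ for the reverse of $\omega$, and
$\zeta=\omega^*+\omega$.

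An \emph{interval} is a convex subset. A \emph{copy} of $C$ in $D$ is an
interval of $D$ isomorphic to $C$, and we write $C\sqsubseteq D$ if there is
one. We write $C\preceq D$ if $C$ is a finite sum of chains having copies in
$D$. This is a quasi-order, and $C\preceq D$ implies $CV\preceq DV$. We write
$C\sim D$ if $C\preceq D\preceq C$, and $C\prec D$ if $C\preceq D$ and
$D\not\preceq C$.

A \emph{condensation} is an equivalence relation whose classes are intervals. A
class is \emph{interior} if it is neither the first nor the last. Each of our
condensations is defined by a condition on the type of the closed interval
between two points. Hence isomorphisms preserve it, and the interior classes of
an interval of $D$ are interior classes of $D$. The classes for the condition of
being finite are the \emph{blocks}; a block is finite or has type $\omega$,
$\omega^*$ or $\zeta$.

Finally, let $\CI$ be a non-empty countable set of order types. The
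\emph{shuffle} $\sigma(\CI)$ is a sum of members of $\CI$, indexed by a dense
chain without endpoints, in which every member of $\CI$ occurs between any two
indices. By a theorem of Skolem it is unique up to isomorphism. For this and
other standard facts we refer to Rosenstein \cite{R}.

\section{Splitting chains, shuffles and examples}\label{sec:split}

A chain $V$ is \emph{splitting} if it contains two disjoint copies of itself,
and hence infinitely many. It is \emph{absorbing} if $PV\cong V$ for some chain
$P$ with at least two points. In \cite{EG} these chains are called self-similar
and left-absorbing, and the descriptions of them in Lemma \ref{lem:core} and
Corollary \ref{cor:absorbing} are essentially those given there.

Let $V$ be splitting. In any chain, put $x\equiv_V y$ if the closed interval
between $x$ and $y$ contains no copy of $V$.

\begin{lemma}\label{lem:core}
The relation $\equiv_V$ is a condensation. No class contains a copy of $V$, and
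a copy of $V$ lies between any two classes. Call the types of the interior
classes of $V$ its \emph{pieces}, and their shuffle $S$ its \emph{core}. Then:
\begin{enumerate}
\item An interval which is a union of classes, all of them pieces, with no first
and no last class, is isomorphic to $S$. In particular $V=L+S+R$, where $L$ and
$R$ are the first and last classes of $V$ (empty if there is no such class), and
$V\sqsubseteq S$.
\item If $V'$ is splitting and $V'\sim V$, then $V$ and $V'$ have the same
condensation, the same pieces and the same core.
\item For every chain $T$, the chain $VT$ is splitting and has core $ST$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a finite sum contains a copy of $V$, then it contains infinitely many
disjoint copies, so some summand contains one. Thus $\equiv_V$ is a
condensation. A class cannot contain three disjoint copies of $V$, so it contains
none. If $x<y$ are inequivalent, then $[x,y]$ contains infinitely many disjoint
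copies, of which at most two meet the classes of $x$ and $y$. So a copy of $V$,
and with it every piece, occurs between these classes. Skolem's theorem now gives
(1).

In (2), the first sentence of the proof gives $V\sqsubseteq V'\sqsubseteq V$,
and the assertion follows. In (3), it is clear that $VT$ is splitting. The chain
$ST$ is a shuffle, so each of its non-empty initial or final segments contains a
copy of it, and it is therefore its own core. Since
$ST\sqsubseteq VT\sqsubseteq ST$, we may apply (2).
\end{proof}

We put $J=R+L$, and write $L_V,J_V,R_V,S_V$ when $V$ has to be specified. The
decomposition is easy to recognize in examples. If $R+L\in\CI$ and no member of
$\CI$ contains a copy of $\sigma(\CI)$, then $L+\sigma(\CI)+R$ and $\sigma(\CI)$
have copies in each other. So the former is splitting, its classes are the given
summands, and its pieces are the members of $\CI$.

A \emph{cut} of a chain $W$ is a partition into an initial and a final segment;
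it is \emph{inner} if both are non-empty. It has \emph{kind} $J$ if the initial
segment has a last point and the final segment has a first point. It has kind
$L$ if only the second condition holds, and kind $R$ if only the first holds.
Each of the chains $L,J,R$, and each cut of the corresponding kind, is called
\emph{visible} if that chain is non-empty and is not a piece, and
\emph{invisible} otherwise.

The $\equiv_V$-classes which are not pieces are called \emph{markers}. The
maximal intervals disjoint from all markers are called \emph{regions}. Markers
and regions together are the \emph{letters}.

\begin{lemma}\label{lem:letters}
The markers of $WV$ correspond to the visible cuts of $W$, a cut of kind $L$,
$J$ or $R$ giving a copy of that chain. The regions of $WV$ correspond to the
maximal intervals $K$ of $W$ which are not divided by a visible cut. The region
of $K$ has the form $L'+S+R'$, where $L'=L$ if $K$ begins at an invisible cut of
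kind $L$, and $L'$ is empty otherwise; and likewise for $R'$.
\end{lemma}

\begin{proof}
Neither $R$ nor $L$ contains a copy of $V$, so $J$ does not. Hence the classes
of $WV$ are the classes of the copies of $S$ in the fibres, together with a copy
of $L$, $J$ or $R$, when non-empty, for each cut of that kind. This identifies
the markers and the regions. The class at a cut of kind $L$ is followed by a copy
of $S$, the class at a cut of kind $R$ is preceded by one, and the class at a cut
of kind $J$ has one on each side. So a region can have a first or a last class
only as stated, and Lemma \ref{lem:core}(1) applies to the rest of it.
\end{proof}

Two special cases will be used often. If $J$ is invisible, then
\begin{equation}\label{eq:blocks}
kV\cong V\ \ (1\leq k<\omega),\qquad \omega V\cong L+S,\qquad
\omega^*V\cong S+R,\qquad \zeta V\cong S.
\end{equation}
If no inner cut of $W$ is visible, then
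\begin{equation}\label{eq:total}
WV\cong L'+S+R',
\end{equation}
where $L'=L$ if $W$ has a first point and $L'$ is empty otherwise, and likewise
for $R'$.

\begin{corollary}\label{cor:absorbing}
A chain $V$ is absorbing if and only if it is splitting and either $J$ is
invisible or both $L$ and $R$ are invisible.
\end{corollary}

\begin{proof}
In these two cases \eqref{eq:total} gives $2V\cong V$ and
$(1+\eta+1)V\cong V$ respectively. Conversely, if $PV\cong V$ with $|P|\geq2$,
then $V$ is splitting and no interior class of $PV$ is a marker. So no inner cut
of $P$ is visible. But $P$ either has a cut of kind $J$, or is dense and has
inner cuts of both kinds $L$ and $R$.
\end{proof}

We can now give the two examples which answer Sierpi\'nski's questions.

\begin{example}[Isomorphic squares, non-isomorphic cubes]\label{exa:even}
Let $a=\zeta\omega$, $b=\zeta\omega^*$ and $S=\sigma(a+b,\,b+a)$. Then the chains
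\[ X=a+S+b,\qquad Y=b+S+a \]
satisfy $X^2\cong Y^2$ and $X^3\not\cong Y^3$.
\end{example}

\begin{proof}
Both chains are splitting, with pieces $a+b$ and $b+a$, and with $J$ invisible.
All blocks of $a$ have type $\omega$ and all blocks of $b$ have type $\omega^*$,
so $a$ and $b$ are non-isomorphic and are not pieces. Put $a'=\zeta(a+S)$ and
$b'=\zeta(b+S)$. By \eqref{eq:blocks},
\[ aX\cong a'\cong\zeta(S+a)\cong bY,\qquad
   bX\cong\zeta(S+b)\cong b'\cong aY. \]
Hence $SX$ and $SY$ are both isomorphic to $S'=\sigma(a'+b',\,b'+a')$, and
\[ X^2\cong a'+S'+b'\cong Y^2. \]

Call this chain $V$. The $\equiv_X$-markers of $a'+b'$ and of $b'+a'$ are
ordered like $\zeta+\zeta$, whereas those of $S'$ contain a dense chain. So
$a'+b'$ and $b'+a'$ are the pieces of $V$, and its first and last classes are
$a'$ and $b'$. The chain $b'$ is isomorphic neither to $a'$ nor to a piece of
$V$, since it alone has no marker of type $a$.

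Now $X^3=XV$ begins with $aV\cong\zeta(a'+S')$, which has no $\equiv_V$-class of
type $b'$. But $Y^3=YV$ begins with $bV\cong\zeta(S'+b')$, so each of its
non-empty initial segments contains such a class.
\end{proof}

\begin{example}[Powers which stabilize late]\label{exa:late}
For $c=1,2$ let
\[ X_c=\zeta+1+\sigma(\zeta+c,\ \omega^*+\zeta+1)+\omega^*. \]
Then $X_1^2\not\cong X_1^3\cong X_1^4$ and $X_2^3\not\cong X_2^4\cong X_2^5$.
Consequently
\[ E(X_1,X_1^3)=\{n:n\geq3\},\qquad E(X_2,X_2^4)=\{n:n\geq4\}. \]
\end{example}

\begin{proof}
The chain $X_c$ is splitting, with $L=\zeta+1$, $R=\omega^*$ and $J$ invisible.
It has a last point and no first point. If $V$ is any splitting chain with $J_V$
invisible, then \eqref{eq:blocks} gives
\begin{equation}\label{eq:late}
X_cV\cong A+\sigma(A,\,B+A)+B,
\end{equation}
where $A=S_V+L_V+S_V+R_V$ and $B=S_V+R_V$. Suppose that $R_V$ is visible. Then
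$A$ and $B+A$ have finitely many $\equiv_V$-markers and their shuffle has
infinitely many. So \eqref{eq:late} is the decomposition of Lemma
\ref{lem:core}.

If moreover $L_V$ is invisible, then $A\cong B$. In that case $X_cV$ has a first
class and none of its chains $L,J,R$ is visible. By \eqref{eq:total}, the chains
$X_c^2V$ and $X_c^3V$ are isomorphic and have no first class, so
\[ X_cV\not\cong X_c^2V\cong X_c^3V. \]
For $c=1$ this applies to $V=X_1$.

For $c=2$ and $V=X_2$, both $L_V$ and $R_V$ are visible. Then $A$, $B+A$ and $B$
have two, three and one markers respectively. So in $X_2^2$ the chains $L$ and
$J$ are invisible and $R$ is visible, and the previous paragraph applies to
$V=X_2^2$.

Thus the powers of $X_c$ are constant from the exponent $m=c+2$ on. No earlier
power is isomorphic to $X_c^m$, as this would imply $X_c^{m-1}\cong X_c^m$. The
last assertion follows.
\end{proof}

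\section{Structure Results}\label{sec:struc}

Our main result is that these examples exhaust the new possibilities.

\begin{theorem}\label{thm:main}
The sets $E(X,Y)$, for countable chains $X$ and $Y$, are exactly the following
six:
\[ \emptyset,\qquad \{2,4,6,\dots\},\qquad \{n:n\geq k\}\quad(k=1,2,3,4). \]
\end{theorem}

It rests on two structure results. The first says that absorption is the only
obstacle to extracting roots. It applies in particular to scattered chains, since
an absorbing chain contains a shuffle.

\begin{theorem}\label{thm:unique}
If $X$ is not absorbing and $X^n\cong Y^n$ for some $n\geq1$, then $X\cong Y$.
\end{theorem}

For the second we need an invariant. The \emph{pattern} of a splitting chain
$V=L+S+R$ records which isomorphisms hold among the four chains
\[ S,\qquad S+L+S,\qquad S+J+S,\qquad S+R+S, \]
and whether $L+S\cong S$ and $S+R\cong S$. In other words, it records which of
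$L,J,R$ are visible, which of the visible ones are isomorphic, and which of
$L,R$ are empty. Let $\nu(V)$ be the number of isomorphism types among the
visible members of $L,J,R$.

Suppose that $V$ is absorbing. By Corollary \ref{cor:absorbing} we have
$\nu(V)\leq2$, with equality only when $J$ is invisible and $L,R$ are visible
and non-isomorphic. If $\nu(V)>0$, then $L$ and $R$ are both non-empty: if $L$,
say, is empty, then $J=R$ and the corollary leaves nothing visible. In
particular all absorbing chains with $\nu=2$ have the same pattern.

\begin{proposition}\label{prop:pattern}
Let $X$ be absorbing. Then its powers are absorbing, and
$2\geq\nu(X)\geq\nu(X^2)\geq\cdots$. Furthermore:
\begin{enumerate}
\item if $\nu(X^3)>0$, then all $X^k$ with $k\geq2$ have the same pattern;
\item if $\nu(X^2)>\nu(X^3)=0$, then $\nu(X)=2$ and $\nu(X^2)=1$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:absorbing}
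Let $X$ be absorbing, and suppose that $E=E(X,Y)$ is not empty.
\begin{enumerate}
\item If $\nu(X^3)>0$, then either $E$ contains every $k\geq3$, or $E$ is the
set of even exponents.
\item If $\nu(X^3)=0$, then $E$ contains every $k\geq4$, and if it contains $2$
then it contains $3$.
\end{enumerate}
\end{theorem}

The main theorem follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $1\in E(X,Y)$, then $E(X,Y)$ contains every exponent. So Theorems
\ref{thm:unique} and \ref{thm:absorbing} leave only the six sets listed. The
pairs $(1,2)$, $(1,1)$ and $(\eta\omega,(\eta+1)\omega)$ realize $\emptyset$ and
the cases $k=1,2$. Example \ref{exa:late} realizes $k=3,4$. The set given by
Example \ref{exa:even} contains $2$ and not $3$, so it is the set of even
exponents.
\end{proof}

By inspecting the list we obtain the answer to Sierpi\'nski's questions for
every pair of exponents.

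\begin{corollary}\label{cor:implication}
The implication $X^m\cong Y^m\Rightarrow X^n\cong Y^n$ holds for all countable
chains if and only if $n\geq\min(m,4)$ and $n$ is even whenever $m$ is even.
\end{corollary}

We also obtain a bound for the powers of a single chain. Example \ref{exa:late}
shows that it is best possible.

\begin{corollary}\label{cor:index}
If $X$ is countable and $X^m\cong X^{m'}$ for some $m<m'$, then $X^4\cong X^5$.
\end{corollary}

\begin{proof}
We may assume that $|X|\geq2$. If $q\geq m$ is a multiple of $m'-m$, then
$X^q\cong X^{2q}$. So $E(X,X^2)$ is not empty, and hence contains $4$. Thus
$V=X^4$ satisfies $VV\cong V$, and is splitting. No inner cut of $V$ is visible
for $V$, and since $X\sqsubseteq V$ the same holds for the inner cuts of $X$. As
$X$ and $V$ have the same endpoints, \eqref{eq:total} gives
$XV\cong VV\cong V$.
\end{proof}

\section{Proofs}\label{sec:proof}

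In this section we prove Proposition \ref{prop:pattern} and Theorems
\ref{thm:unique} and \ref{thm:absorbing}.

We begin by comparing the information lost in multiplying on the right by
different chains. Call $U$ and $U'$ \emph{interchangeable}, and write
$U\approx U'$, if for all chains $W$ and $W'$,
\[ WU\cong W'U\iff WU'\cong W'U'\quad\text{and}\quad
   WU\preceq W'U\iff WU'\preceq W'U'. \]
This is an equivalence relation, and $U\approx U'$ implies $TU\approx TU'$ for
every $T$.

Let $V$ be splitting. The \emph{word} of $WV$ is the chain of its letters,
labelled as follows. A marker is labelled by the kind of its cut, two kinds
being identified when their chains are isomorphic. The label of a region states
whether it has a first class and whether it has a last class. By Lemma
\ref{lem:letters}, the word depends only on $W$ and on the pattern of $V$, and
two letters have the same label exactly when they are isomorphic.

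\begin{lemma}\label{lem:words}
Let $V$ be splitting.
\begin{enumerate}
\item $WV\cong W'V$ if and only if their words are isomorphic.
\item $WV\preceq W'V$ if and only if the word of $WV$ is a finite sum of single
letters and of words isomorphic to intervals of the word of $W'V$.
\end{enumerate}
Hence splitting chains with the same pattern are interchangeable.
\end{lemma}

\begin{proof}
Isomorphisms preserve letters, which gives (1). The condition in (2) is
sufficient because every letter is $\preceq V$.

For its necessity, let $C$ be an interval of $WV$ and let $f$ be an isomorphism
from $C$ onto an interval of $W'V$. Among the letters meeting $C$, discard the
first two and the last two, as far as they exist. A remaining marker is an
interior class of $C$, so $f$ maps it onto a marker. A remaining region is, on
each side, either adjacent to a marker or a limit of markers, and these markers
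are interior classes of $C$. So $f$ maps it onto a region. It now suffices to
apply this to each of the finitely many summands witnessing $WV\preceq W'V$.
\end{proof}

For chains which are not splitting, blocks take the place of letters.

\begin{lemma}\label{lem:blocks}
Let $V\sim V'$, and suppose that $IV\not\preceq V$ and $IV'\not\preceq V$ for
every infinite chain $I$. Let $f$ be an isomorphism from $WV$ onto an interval
of $W'V'$. Then there is an isomorphism $\beta\mapsto\beta'$ from the chain of
blocks of $W$ onto an interval of the chain of blocks of $W'$, such that
$f(\beta V)\subseteq\beta'V'$ and $\beta\preceq\beta'$. If $\beta$ is interior,
or if $f$ is onto, then $f(\beta V)=\beta'V'$, and $\beta$ and $\beta'$ are
either isomorphic or both finite.
\end{lemma}

\begin{proof}
An interval of $WV$ or of $W'V'$ is $\preceq V$ exactly when it meets finitely
many fibres. So the classes for the condition $[x,y]\preceq V$ are the chains
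$\beta V$ and $\beta'V'$, where $\beta$ and $\beta'$ are blocks. This defines
the map $\beta\mapsto\beta'$ and gives the assertions about $f(\beta V)$.

Let $\gamma$ be the set of points of $\beta'$ whose fibres meet $f(\beta V)$.
Then $\beta$ has a first point if and only if $\beta V$ has a non-empty initial
segment $\preceq V$, and this holds if and only if $\gamma$ has a first point.
The same is true of last points. So $\beta$ and $\gamma$ are isomorphic or both
finite, and the remaining assertions follow.
\end{proof}

The part of the next result which concerns isomorphism is the cancellation
theorem mentioned in the introduction.

\begin{lemma}\label{lem:cancel}
If $V$ is not absorbing, then $V\approx1$.
\end{lemma}

\begin{proof}
We must show that $WV\cong W'V$ implies $W\cong W'$, and that $WV\preceq W'V$
implies $W\preceq W'$.

Suppose first that $V$ is splitting. By Corollary \ref{cor:absorbing}, $J$ is
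visible and so is one of $L$ and $R$. Hence any two points of $W$ are separated
by a visible cut, and the regions of $WV$ are ordered like $W$. Both implications
follow from Lemma \ref{lem:words}.

Now suppose that $V$ is not splitting. Then a chain $\preceq V$ cannot contain
infinitely many disjoint copies of $V$, so Lemma \ref{lem:blocks} applies with
$V'=V$. Moreover $kV\cong lV$ is impossible for finite $k<l$. Indeed $kV$ would
contain a copy of itself and a disjoint copy of $V$, and so, by iteration,
infinitely many disjoint copies of $V$. Thus $f(\beta V)=\beta'V$ always implies
$\beta\cong\beta'$, which proves the first implication.

If $WV\preceq W'V$, then $W$ is a finite sum of points and of intervals $I$ with
$IV\sqsubseteq W'V$. For such an $I$, the union of the interior blocks has a copy
in $W'$, and the first and last blocks are $\preceq W'$. So $W\preceq W'$.
\end{proof}

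\begin{lemma}\label{lem:product}
Let $A$ be splitting. Every isomorphism recorded in the pattern of $A$ is also
recorded in the pattern of $AV$. If $V\approx V'$, then $AV$ and $AV'$ have the
same pattern.
\end{lemma}

\begin{proof}
Write $A=L+S+R$ and $AV=L_1+S_1+R_1$, where $S_1\cong SV$ by Lemma
\ref{lem:core}(3). The chain $(L+S)V$ is an initial segment of $AV$ with no last
class, so it is isomorphic to $L_1+S_1$. Likewise $(S+R)V\cong S_1+R_1$. It
follows that the chains compared in the pattern of $AV$ are obtained from those
compared in the pattern of $A$ by multiplying on the right by $V$. This gives
both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pattern}]
If $PX\cong X$, then $PX^k\cong X^k$. Lemma \ref{lem:product}, applied to
$X^{k+1}=X^kX$, shows that $\nu(X^{k+1})\leq\nu(X^k)$.

Suppose that $\nu(X^{k+1})=\nu(X^k)>0$. Then no new isomorphism has appeared
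among the four chains, and no end is empty. So $X^k$ and $X^{k+1}$ have the same
pattern, and are interchangeable. By Lemma \ref{lem:product}, $XX^k$ and
$XX^{k+1}$ also have the same pattern. By induction the pattern is constant from
$X^k$ on.

Since the only positive values of $\nu$ are $1$ and $2$, both (1) and (2)
follow.
\end{proof}

\medskip

\emph{For the rest of this section we fix $X$, $Y$ and $n$ with
$X^n\cong Y^n$.} Note that $X$, $Y$ and all their powers agree as to the
existence of a first point, and of a last point. Our next task is to show that
$X^k\sim Y^k$ for suitable $k$.

Let $\CZ$ be the class of chains having a copy in some power of $X$, or
equivalently in some power of $Y$. It is closed under multiplication on the right
by $X$ and by $Y$. Call any finite product of factors equal to $X$ or $Y$ a
\emph{monomial}. If $D$ is a monomial, then $D\in\CZ$, and every $C\in\CZ$ has a
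copy in $WD$ for some $W\in\CZ$. This follows by induction on the number of
factors: for example, $C\sqsubseteq X^kX$ and $X^k\sqsubseteq WD$ give
$C\sqsubseteq WDX$.

Given such a copy of $C$, let $H\in\CZ$ be the set of points of $W$ whose fibres
meet it. We call $HD$ a \emph{$D$-hull} of $C$. It is obtained from $C$ by
completing at most two fibres, so $HD\sim C$ whenever $D\preceq C$. According as
$H$ is finite or infinite,
\begin{equation}\label{eq:compare}
C\preceq D\quad\text{or}\quad C\text{ contains infinitely many disjoint copies
of }D.
\end{equation}
In particular any two monomials are comparable under $\preceq$.

We now come to the central step.

\begin{lemma}\label{lem:monotone}
Let $T$, $U$ and $U'$ be monomials with $U\approx U'$ and $U\preceq U'$. Then
$TU\preceq TU'$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:compare}, $TU$ contains infinitely many disjoint copies
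of $TU'$, and $TU'\prec TU$.

\medskip
\noindent\emph{Step 1: a descending sequence.} Put $T_0=T$, and given
$T_j\in\CZ$ let $T_{j+1}U$ be a $U$-hull of $T_jU'$. Write $D_j=T_jU$. Since
$U\preceq U'$, we have $D_{j+1}\sim T_jU'$. In particular $D_1\prec D_0$. If
$D_{j+1}\prec D_j$, then $T_{j+1}U'\prec T_jU'$ because $U\approx U'$, that is,
$D_{j+2}\prec D_{j+1}$. So the sequence $(D_j)$ is strictly descending.

Let $\CE$ be the class of chains which are $\preceq D_j$ for every $j$. It is
closed under intervals and finite sums, contains $U$ and $U'$, and does not
contain $TU'$. For any chain $W$ we have $WU\preceq D_j$ if and only if
$WU'\preceq D_{j+1}$, and therefore
\begin{equation}\label{eq:invariant}
WU\in\CE\iff WU'\in\CE.
\end{equation}

\medskip
\noindent\emph{Step 2: a permutation of the labels.} In the rest of this proof,
classes refer to the condensation given by the condition $[x,y]\in\CE$. Let
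$\theta(C)$ be the set of types of the interior classes of $C$, and let $\Theta$
be the union of the sets $\theta(C)$ for $C\in\CZ$.

Each fibre of $WU$ or $WU'$ lies within one class. So replacing $C$ by a $U$-hull
or a $U'$-hull does not change $\theta(C)$. Also, the fibres of $w<w'$ lie in the
same class of $WU$ exactly when $[w,w']U\in\CE$, and similarly for $U'$. By
\eqref{eq:invariant}, the classes of $WU$ and of $WU'$ are therefore the chains
$IU$ and $IU'$ for the same intervals $I$ of $W$.

Since $U\approx U'$, the rule $IU\mapsto IU'$ gives a well-defined one-to-one map
$\Phi$ on order types, and
\[ \theta(WU')=\Phi(\theta(WU)). \]
Every member of $\CZ$ has both a $U$-hull and a $U'$-hull, so $\Phi$ restricts to
a permutation of $\Theta$.

\medskip
\noindent\emph{Step 3: few labels are missing.} Put $\theta_0=\theta(D_0)$. As
$D_0$ contains infinitely many disjoint copies of $TU'\notin\CE$, it has
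infinitely many classes, and $\theta_0\neq\emptyset$. A class of a product $WD_0$
cannot contain a whole fibre. So it is a class of one fibre, or else the last
class of a fibre followed by the first class of the next. Every member of $\CZ$
has a copy in such a product, and hence
\[ |\Theta\setminus\theta_0|\leq3. \]
Since $TU'\sqsubseteq D_0$, we have $\Phi(\theta_0)=\theta(TU')\subseteq\theta_0$.
A permutation which maps a cofinite set into itself maps it onto itself. Thus
\[ \theta(TU')=\Phi(\theta_0)=\theta_0. \]

\medskip
\noindent\emph{Step 4: these labels occur everywhere.} We show by induction on
$j$ that if $C\in\CZ$ and $C\not\preceq D_j$, then $\theta(C)\supseteq\theta_0$.
For $j=0$ this follows from \eqref{eq:compare}. Suppose that
$C\not\preceq D_{j+1}$, and let $HU'$ be a $U'$-hull of $C$. Then
$HU'\not\preceq T_jU'$, so $HU\not\preceq D_j$, and
\[ \theta(C)=\Phi(\theta(HU))\supseteq\Phi(\theta_0)=\theta_0. \]

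Thus $\theta(C)\supseteq\theta_0$ for every $C\in\CZ\setminus\CE$. This has two
consequences for a member of $\CZ$. First, each of its classes belongs to $\CE$,
since a single class has no interior class. Second, every type in $\theta_0$
occurs between any two of its classes.

By Skolem's theorem, the union of the interior classes of $D_0$ and the union of
those of $TU'$ are therefore both isomorphic to $\sigma(\theta_0)$. The first and
last classes of $D_0$, if any, belong to $\CE$ and so are $\preceq TU'$. Hence
$TU=D_0\preceq TU'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:size}
Let $a\geq1$, and suppose that all the chains $X^k$ and $Y^k$ with $k\geq a$ are
interchangeable with one another. Then $X^a\sim Y^a$.
\end{lemma}

\begin{proof}
Put $U=X^a$ and $U'=Y^a$. If the lemma fails, we may assume by symmetry that
$U\prec U'$. We show by induction that $U^k\prec(U')^k$ for all $k$, which is
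absurd for $k=n$.

Assume that $U^k\prec(U')^k$, and let $HU^k$ be a $U^k$-hull of $(U')^k$. Then
$HU^k\sim(U')^k$, so $HU^k\not\preceq U^k$. Since
$U^kU'\approx U^kU\approx U^k$, it follows that $HU^kU'\not\preceq U^kU'$. As
$HU^kU'\sim(U')^{k+1}$, this gives $U^kU'\prec(U')^{k+1}$. Finally
$U^{k+1}\preceq U^kU'$ by Lemma \ref{lem:monotone}.
\end{proof}

We can now dispose of the chains which are not absorbing.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We may assume that $n\geq2$ and that $X$ and $Y$ are infinite. By Lemma
\ref{lem:cancel} we have $X\approx1$, and so $X^k\approx1$ for all $k$. If
$PY\cong Y$, then $PY^n\cong Y^n$, and so $P\cong1$. Hence $Y$ is not absorbing
either, and $Y^k\approx1$ for all $k$.

Put $U=X^{n-1}$ and $U'=Y^{n-1}$. By Lemma \ref{lem:size} we have $U\sim U'$, so
Lemma \ref{lem:blocks} applies to the isomorphism $XU\cong YU'$. It gives an
order preserving correspondence between the blocks of $X$ and those of $Y$.
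Corresponding infinite blocks are isomorphic, and corresponding finite blocks
have sizes $k$ and $l$ with $kU\cong lU'$. If there is no finite block we are
done.

If $k',l'$ is another such pair of sizes, then
$(kl')U\cong(ll')U'\cong(k'l)U$, so $kl'=k'l$. Thus the ratio $r=l/k$ is the same
for all finite blocks, and it remains to see that $r=1$.

Let $\mu(C)$ be the least size of a finite block of $C$. Since $X$ is infinite
and has a finite block, it has at least two blocks. So each block of
$X^n=X^{n-1}X$ is a block of a fibre or the union of two such, and
$\mu(X^n)\geq\mu(X)$. Conversely, the interior blocks of $X$ occur as blocks of
$X^n$, and a finite first or last block of $X$ occurs as the first or last block
of $X^n$. So $\mu(X^n)=\mu(X)$, and likewise for $Y$. Therefore
$\mu(X)=\mu(Y)=r\mu(X)$.
\end{proof}

For absorbing chains one more lemma is needed.

\begin{lemma}\label{lem:agree}
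Let $U$ and $U'$ be absorbing, with the same core $S$, the same pattern, and
$\nu(U)>0$. Let $P$ be a chain with $PU\cong PU'$.
\begin{enumerate}
\item If $\nu(U)=2$ and $P$ has cuts of both kinds $L$ and $R$, then $U'\cong U$
or $U'\cong R_U+S+L_U$.
\item In all other cases, let $W\sqsubseteq P$. Suppose that $L_U\cong L_{U'}$ if
$W$ has a first point, and that $R_U\cong R_{U'}$ if $W$ has a last point. Then
$WU\cong WU'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chains $PU$ and $PU'$ have the same types of markers. In (1) these are
$L_U,R_U$ and $L_{U'},R_{U'}$ respectively, which gives the conclusion.

In (2), all the markers of $PU'$ are isomorphic to one another. So each visible
cut of $P$ gives isomorphic markers in $PU$ and in $PU'$. The chains $WU$ and
$WU'$ have the same word, and it suffices to see that corresponding letters are
isomorphic. By Lemma \ref{lem:letters}, we need only compare the classes at those
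cuts of $W$ which give a marker, or the first or last class of a region. The two
end cuts are covered by the hypothesis. An inner cut of $W$ is a cut of $P$ of
the same kind, so the visible ones have just been dealt with.

There remains an invisible inner cut at which a region begins or ends; say that
a region begins there, so that the cut has kind $L$. This cut is a limit from the
left of visible cuts of $W$, and hence of $P$. So some region of $PU$ has first
class $L_U$. Its image is a region of $PU'$ with a first class, and that class
can only be $L_{U'}$. Thus $L_U\cong L_{U'}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absorbing}]
By Theorem \ref{thm:unique}, $Y$ is also absorbing. Since $X^{3n}\cong Y^{3n}$,
Proposition \ref{prop:pattern} gives $\nu(X^3)=\nu(Y^3)$.

\medskip
\noindent(1) By Proposition \ref{prop:pattern}, all the chains $X^k$ and $Y^k$
with $k\geq2$ have the same pattern, and so are interchangeable. By Lemmas
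\ref{lem:size} and \ref{lem:core}(2), $X^k$ and $Y^k$ have the same core $S_k$
for each $k\geq2$. Put $N=3n$ and $P=S_N$. Then $X\sqsubseteq P$, and by Lemma
\ref{lem:core}(3),
\[ PX^k\cong S_{N+k}\cong PY^k. \]
So Lemma \ref{lem:agree} applies to $U=X^k$ and $U'=Y^k$ for every $k\geq2$, and
which of its two cases occurs does not depend on $k$.

\medskip
\noindent\emph{Case 1: Lemma \ref{lem:agree}(2) applies.} Let $k\geq2$, and let
$m>k$ be a multiple of $n$. If $X$ has a first point, then the first
$\equiv_{S_k}$-class of $X^m=X^{m-k}X^k$ is $L_{X^k}$, and that of $Y^m$ is
$L_{Y^k}$. So these are isomorphic. The same holds at the right end, and
therefore
\[ XX^k\cong XY^k\qquad(k\geq2). \]
For $k=N-1$ this gives $XY^{N-1}\cong X^N\cong YY^{N-1}$. Since
$Y^{N-1}\approx Y^k$, we get $XY^k\cong YY^k$ for all $k\geq2$. Hence
$X^{k+1}\cong Y^{k+1}$ for all $k\geq2$.

\medskip
\noindent\emph{Case 2: Lemma \ref{lem:agree}(1) applies.} Let $k\geq2$. The words
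of $XX^k$ and $YY^k$ do not depend on $k$, and all their regions are isomorphic
to $S_k$. If $k\in E$, then $k+1\in E$ exactly when these two words are
isomorphic. If $k\notin E$, then $Y^k$ is obtained from $X^k$ by exchanging the
first and last classes. In that case $k+1\in E$ exactly when the two words become
isomorphic after the labels $L$ and $R$ are exchanged in one of them.

So for $k\geq2$, whether $k+1\in E$ depends only on whether $k\in E$. Since $E$
is infinite, no two consecutive exponents $\geq2$ are missing from it. Hence
either $E$ contains every $k\geq3$, or membership in $E$ alternates from $2$ on.
In the second case $2n\in E$ shows that the exponents $\geq2$ in $E$ are the even
ones, and then $1\notin E$.

\medskip
\noindent(2) Nothing is visible for $X^3$. By \eqref{eq:total}, the chains
$X^k=X^{k-3}X^3$ with $k\geq4$ are all isomorphic, and have the same core as
$X^3$. The same is true for $Y$. So
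\[ X^k\cong X^{4n}\cong Y^{4n}\cong Y^k\qquad(k\geq4), \]
and $X^3$ and $Y^3$ have the same core.

Suppose now that $X^2\cong Y^2$, and put $U=X^2$. If $\nu(U)=0$, then
$XU\cong YU$ by \eqref{eq:total}, and we are done. Otherwise Proposition
\ref{prop:pattern}(2) gives $\nu(U)=1$ and $\nu(X)=\nu(Y)=2$. So $X$ and $Y$ have
the same pattern, and $X\approx Y$. By symmetry we may assume that $X\preceq Y$.
Put $U'=XY$. By Lemma \ref{lem:monotone},
\[ U=XX\preceq XY\preceq YY\cong U. \]
Thus the absorbing chains $U$ and $U'$ have the same core, and by Lemma
\ref{lem:product} they have the same pattern.

Observe that $XU=X^3$ and $XU'=X^2Y\cong Y^3$. If $P$ is the core of $X$, then
$X\sqsubseteq P$. Also $PU\cong PU'$, since these are the cores of $X^3$ and
$Y^3$. If $X$ has a first point, then comparing the first $\equiv_U$-classes in
$XU'\cong Y^3\cong YU$ gives $L_{U'}\cong L_U$. The same holds at the right end.
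As $\nu(U)=1$, Lemma \ref{lem:agree}(2) yields $XU\cong XU'$, that is,
$X^3\cong Y^3$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have seen that countable chains with isomorphic $n$-th powers are either
isomorphic or both absorbing. In the second case each contains a dense subchain,
so in either case they are siblings. The proofs also explain the numbers which
appear in Theorem \ref{thm:main}. The period two comes from exchanging the first
and last classes of an absorbing chain. The bound four arises because there are
at most two types of marker to lose, after which one more factor may erase an end
class.

Countability entered through Skolem's theorem, in Lemmas \ref{lem:core} and
\ref{lem:monotone}, and our arguments make no claim about uncountable chains.
For countable chains, Corollaries \ref{cor:implication} and \ref{cor:index} are
laws of the multiplicative semigroup of order types which do not follow from
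associativity. This suggests two questions.

\begin{problem}
Which finite semigroups embed in the multiplicative semigroup of countable order
types?
\end{problem}

\begin{problem}
Given finitely many equations between products of variables, is it decidable
whether they imply a further such equation for all countable chains?
\end{problem}

\end{document}
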